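\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Stable Orientations Take Slightly More Than Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each edge of a graph of maximum degree $\Delta$ must point to one of its ends, and prefers the end with fewer incoming edges: how many rounds of communication does it take to reach an equilibrium?

The published bounds for this \textit{stable orientation} problem are $\Omega(\Delta)$ and $O(\Delta^{4})$. Brandt, Keller, Rybicki, Suomela and Uitto conjectured that $\Omega(\Delta^{2})$ rounds are necessary.

We disprove the conjecture in the LOCAL model with $\Delta$ known to the nodes: $\Delta^{1+o(1)}$ deterministic rounds suffice, whatever the size of the graph. The algorithm extends to the assignment of customers to servers.

We also show that linear time is impossible. Every deterministic algorithm whose running time depends only on $\Delta$ needs $\Omega(\Delta\log\Delta)$ rounds.
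\end{abstract}

\section{introduction}

Customers must be assigned to servers. Each customer has access to a few servers and wants one with a small load. An assignment is \textit{stable} if no customer gains by moving alone. Stable assignments exist, because a profitable move lowers the sum of the squared loads. They are the local optima of the semi-matching problem (\cite{HLLT}) and come within a factor two of its global optimum (\cite{CHSW}). When each customer has two options we draw the customers as edges and speak of a \textit{stable orientation}.

One profitable move can trigger a long chain of others. Nevertheless Czygrinow et al. \cite{CHSW} showed that a network of maximum degree $\Delta$ can find a stable assignment in $O(\Delta^{5})$ rounds, however many nodes it has. For orientations Brandt et al. \cite{BKRSU} lowered this to $O(\Delta^{4})$, proved that $\Omega(\Delta)$ rounds are needed, and conjectured a lower bound of $\Omega(\Delta^{2})$. As they observe, the standard problems solvable in time independent of the size of the network, such as bipartite maximal matching and maximal fractional matching, take $O(\Delta)$ rounds. They left open whether any superlinear lower bound holds for stable orientations.

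\textit{Our results}. The conjecture is false, and yet the problem is superlinear. Among deterministic algorithms that know $\Delta$ and whose running time depends on nothing else, the optimal number of rounds lies between
\begin{equation*}
\Omega(\Delta\log\Delta)\qquad\text{and}\qquad\Delta\cdot 2^{O(\sqrt{\log\Delta\log\log\Delta})}.
\end{equation*}
We also answer two other questions of \cite{BKRSU}. Their token dropping game can be solved in $o(\Delta^{2})$ rounds on four levels, and indeed on any fixed number of levels. And their ``0--1--many'' relaxation of stable assignment is strictly easier than the problem itself.

\subsection{overview of the paper}

Section 2 defines the model. Section 3 builds a scheduler. It receives changing requests for edges, grants a matching at each step, and spends only $\Delta^{o(1)}$ rounds per step. No edge is refused more than $\Delta^{1+o(1)}$ times in a row (Proposition 1).

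In section 4 every server posts a price and moves it slowly toward its load. Customers ask the scheduler for permission to move to cheaper servers. A customer's price disadvantage can grow beyond $\frac14$ only while she is asking, so bounded waiting keeps it small. In the end each load is its price rounded up or down (Lemma 3), and one maximal matching then produces exact stability (Lemma 2 and Theorem 1).

Section 5 proves the lower bound. We build a tree in levels. If an adversary can keep the loads at one level uncertain within a range of size $A$, she can keep those at the next level uncertain within a range of size $A-6$ for $\Omega(\Delta/A)$ more rounds (Lemmas 4 and 6). These delays add up to a harmonic sum (Theorem 2).

Section 6 lists open questions. Two proofs are in the Appendix.

\subsection{related literature}

1) The closest papers are \cite{CHSW} and \cite{BKRSU}. With at most $C$ options per customer and $S$ potential customers per server, they find stable assignments in $O(S^{5})$ and $O(CS^{4})$ rounds respectively. The conjecture and the question on the relaxation are in section 1.4 of \cite{BKRSU}, and the question on four levels is in its section 4.3. The nodes in \cite{BKRSU} are not told the degree bounds. Our algorithm uses them, and our lower bound allows them.

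Algorithms whose time grows with the size of the network are a separate subject, see for instance \cite{ABL} and \cite{CHR}. So is load balancing where a unit of load may travel arbitrarily far (\cite{FHS}).

2) Bogomolnaia and Moulin \cite{BM} treat the congestion of a resource as its price. They show that the competitive fractional congestion is implemented by integral assignments in which every agent gets a resource she demands and every load is the competitive one rounded up or down. Our Definition 3 is an approximate version of this property; the work is to reach it locally. Balanced fractional loads go back to Hajek \cite{Haj}, and approximate optimality at slowly moving prices is familiar from auction algorithms (\cite{Ber}).

3) Granting a sequence of matchings in a few rounds each is a standard task in switch design (\cite{AOST}, \cite{McK}). There, round robin arbitration bounds the waiting time by the square of the degree. Our scheduler needs an almost linear bound. Its last step uses the binary grouping of Bentley and Saxe \cite{BS}.

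4) Lemma 4 is a round elimination argument (\cite{BFH}, \cite{Bra}). It is a variant of the linear lower bounds for bipartite maximal matching (\cite{BBH}, \cite{BO}), in a setting where the graph is fixed and only the inputs vary (as in \cite{BBBO}). Games in which two players label the two sides of an edge are due to Marks \cite{Mar}, and were brought to distributed computing in \cite{BCG}. We use them to add up lower bounds. The removal of identifiers follows Naor and Stockmeyer \cite{NS} and G\"{o}\"{o}s, Hirvonen and Suomela \cite{GHS}.

\section{the model: assignments and orientations}

Each customer $i$ has a non empty set of at most $C$ servers, her \textit{options}. Each server is an option of at most $S$ customers. An \textit{assignment} places every customer at one of her options. The \textit{load} $\lambda(u)$ is the number of customers at server $u$.\smallskip

\textbf{Definition 1} \textit{An assignment is stable iff $\lambda(u)\leq\lambda(v)+1$ whenever a customer placed at $u$ has the option $v$.}

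\paragraph{orientations}

In a simple graph of maximum degree $\Delta$, take the nodes as servers and the edges as customers, each pointing to its server. Then $C=2$, $S=\Delta$, and loads are indegrees.

\paragraph{computation}

We use the deterministic LOCAL model. Nodes have distinct identifiers and know the degree bounds. In each round they exchange messages with their neighbours, and at the end each node outputs its part of the solution. For assignments the network joins each customer to her options. For orientations it is the graph itself, and an edge can be simulated by one of its ends. Logarithms are in base $2$.

We use one classical subroutine (\cite{HKP}): in a bipartite multigraph with known sides and degrees at most $m$, a maximal matching can be found in $O(m)$ rounds. The unmatched nodes of one side propose along their edges in turn, and each unmatched node of the other side accepts one proposal if it receives any.

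\section{a scheduler with bounded waiting}

Fix a large integer $h$, and set $d=2^{h}$ and $\ell=2h+1$. Consider a bipartite multigraph with known sides $X$ and $Y$. At each of at most $d^{2}$ \textit{steps} some edges are \textit{requested}. A request is known to both ends of the edge, and may depend on the past in any way. The requests have \textit{width} $k$ if each node is incident with at most $k$ edges that are ever requested.\smallskip

\textbf{Definition 2} \textit{A $(k,N,s)$-scheduler is a distributed procedure that spends $s$ rounds on each step and grants a matching among the edges requested at that step. If the requests have width $k$, then among any $N$ consecutive requests of the same edge at least one is granted. An edge plays no role in the procedure before its first request.}\smallskip

Consecutive requests of an edge need not occur at consecutive steps. Granting everything is a $(1,1,0)$-scheduler. The next lemma multiplies the width by $m$, while $m$ enters the time per step only additively.\smallskip

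\textbf{Lemma 1} \textit{Suppose there is a $(k,N,s)$-scheduler with $N\geq k$, and let $m$ be a positive integer with $B=km\leq d^{2}$. Then there is a $(B,\,36\ell^{2}mN,\,O(\ell^{3}(s+m)))$-scheduler.}\smallskip

\textbf{Proof} All requests below have width $B$.\smallskip

\textbf{step 1: a filter.} An edge enters a filter at its first request there. It leaves when it is either granted or \textit{expelled}, and is never requested there again.

Each node distributes its edges, as they enter, among $m$ virtual nodes, at most $k$ to each. The given scheduler runs on the virtual nodes, and we call the edges it grants \textit{sampled}. At any step a real node has at most $m$ sampled edges. The filter grants a maximal matching of the sampled edges, which takes $s+O(m)$ rounds in all.

A sampled edge that is not granted has a matched end, and receives a mark at one such end. When it has $8m$ marks at the same end, it is expelled by that end. The filter has two properties.

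\begin{itemize}
\item[(F1)] An edge leaves after at most $16mN$ requests, because it leaves after at most $16m$ samplings.
\item[(F2)] A node expels at most one eighth of its edges that ever enter. Indeed each of these edges is granted at most once, each grant at the node causes at most $m$ marks there, and each expulsion needs $8m$ marks.
\end{itemize}

\textbf{step 2: granting each edge once.} Assume for now that a granted edge is never requested again. Take one filter for each pair $(i,j)$ of non negative integers with $i+j<2\ell$. Every edge starts at $(0,0)$. If it is expelled from $(i,j)$ by its end in $X$, it belongs to $(i+1,j)$ from the next step on. If it is expelled by its end in $Y$, it goes to $(i,j+1)$.

Within a step the filters run one after the other. A request is passed to the current filter of its edge, unless an end of the edge is already matched in this step, in which case it is \textit{withheld}. So the grants form a matching.

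We check that no edge reaches a pair with $i+j=2\ell$. For $u\in X$ let $n_{u}(i,j)$ count the edges at $u$ that are ever requested and ever reach $(i,j)$. We have $n_{u}(0,0)\leq B$, and at the other pairs (F2) gives
\begin{equation*}
n_{u}(i,j)\leq\tfrac18\,n_{u}(i-1,j)+n_{u}(i,j-1),\qquad\text{hence}\qquad n_{u}(i,j)\leq B\binom{i+j}{i}8^{-i}.
\end{equation*}
For $u\in Y$ the same bound holds with $8^{-j}$. If $i+j=2\ell$ then $\max\{i,j\}\geq\ell$, so on one side all these counts are at most $B\,4^{\ell}8^{-\ell}<1$.

An edge therefore visits at most $2\ell$ filters. At most $2B$ of its requests are withheld, as each is due to the grant of a different adjacent edge. By (F1) it is granted within $N_{1}=32\ell mN+2B$ requests. A step takes $O(\ell^{2}(s+m))$ rounds.\smallskip

\textbf{step 3: repeated grants.} The \textit{date} of an edge is the last step at which it was granted, or $0$ if there is none. A dyadic interval is a set $\{a2^{b},\dots,(a+1)2^{b}-1\}$. At step $t$, partition $\{0,\dots,t-1\}$ into its maximal dyadic intervals; there are at most $\ell$ of them.

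Each dyadic interval has its own copy of the procedure of step 2. The copies of the current intervals run from the earliest interval to the latest. A request is passed to the copy whose interval contains the date of the edge, unless an end is already matched in this step, in which case it is withheld. An edge granted by the copy of $I$ gets a date later than all of $I$. So it is never requested in that copy again, as step 2 requires.

While the date of an edge $e$ stays fixed, the interval containing it can only grow, so it takes at most $\ell$ values. Fix one of them, $I$. Its copy refuses fewer than $N_{1}$ requests of $e$. If a request of $e$ is withheld from this copy, then an adjacent edge with a date earlier than $I$ has just been granted. The date of that edge is later than $I$ from then on, so this happens at most $2B$ times.

Hence $e$ is granted within $\ell(N_{1}+2B)\leq 36\ell^{2}mN$ requests, where we used $B\leq mN$. A step takes $O(\ell^{3}(s+m))$ rounds. $\blacksquare$\smallskip

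\textbf{Proposition 1} \textit{There is an integer $\Lambda=2^{O(\sqrt{h\log h})}$ such that a $(k,\Lambda k,\Lambda)$-scheduler exists for every $k\leq d$.}\smallskip

\textbf{Proof} Take $m=2^{\lceil\sqrt{h\log h}\rceil}\leq d$, and let $r$ be the least non negative integer with $m^{r}\geq k$. Then $m^{r}\leq mk\leq d^{2}$ and $r\leq\lceil\sqrt{h/\log h}\rceil$. Apply Lemma 1 $r$ times to the $(1,1,0)$-scheduler. We get width $m^{r}$, waiting bound $m^{r}(36\ell^{2})^{r}\leq k\,m(36\ell^{2})^{r}$, and $m\,\ell^{O(r)}$ rounds per step. Finally $m\,\ell^{O(r)}=2^{O(\sqrt{h\log h})}$. $\blacksquare$\smallskip

A first application is the \textit{token dropping game} of \cite{BKRSU}. Nodes lie on levels $0,\dots,L$, edges join consecutive levels, and each node holds at most one token. A token may move down an edge to an empty node, and each edge may be used once. The task is to play until no move is possible. The bound in \cite{BKRSU} is $O(L\Delta^{2})$ rounds.\smallskip

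\textbf{Corollary} \textit{If $L$ and $\Delta$ are known, token dropping can be solved in $(L\Delta)^{1+o(1)}$ rounds.}\smallskip

The proof is in subsection 7.1.

\section{the upper bound: congestion prices}

\textbf{Definition 3} \textit{An assignment is nearly competitive at the real prices $p(u)$ iff}

\noindent $i)$ \textit{$|\lambda(u)-p(u)|<1$ for every server $u$;}

\noindent $ii)$ \textit{$p(u)\leq p(v)+\frac12$ whenever a customer placed at $u$ has the option $v$.}\smallskip

\textbf{Example 1} Two customers both have the options $u$ and $v$, and both are placed at $u$. This is nearly competitive at $p(u)=1.1$, $p(v)=0.9$. It is not stable, but one move repairs it.\smallskip

In general one move per server is enough.\smallskip

\textbf{Lemma 2} \textit{Given a nearly competitive assignment and its prices, a stable assignment can be found in $O(CS)$ rounds.}\smallskip

\textbf{Proof} Write $f(u)=\lfloor p(u)\rfloor$. By $i)$ each server is either \textit{low}, with load $f(u)$, or \textit{high}, with load $f(u)+1$. By $ii)$ a customer at $u$ has $f(v)\geq f(u)-1$ for each of her options $v$. So her move to $v$ is profitable exactly when $f(v)=f(u)-1$, $u$ is high and $v$ is low. In that case
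\begin{equation*}
p(v)<f(u)\leq p(u)\leq p(v)+\tfrac12,
\end{equation*}
so the fractional part of $p(u)$ is less than $\frac12$ and that of $p(v)$ is at least $\frac12$.

The profitable moves thus form a bipartite multigraph on the servers, with known sides and degrees at most $CS$. Compute a maximal matching and carry out its moves. Matched high servers become low, and matched low servers become high.

A customer who has moved is now at an option minimising $f$, so she has no profitable move. Suppose another customer can now move profitably from $u$ to $v$. Then $u$ is on the first side and high, and $v$ is on the second side and low. So both are unmatched and the move was profitable before, which contradicts maximality. $\blacksquare$\smallskip

Let $d=2^{h}$ be the least power of two that is at least $CS$ and at least a large absolute constant. Take $\Lambda$ from Proposition 1. The constant is chosen so that $32h\Lambda\leq d$. Let $\delta$ be the power of two with
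\begin{equation}
\frac{1}{32h\Lambda d}<\delta\leq\frac{1}{16h\Lambda d}. \label{delta}
\end{equation}

The \textit{move graph} has a departure copy and an arrival copy of every server. For each customer $i$ and each ordered pair $u\neq v$ of her options, it has an edge $(i,u,v)$ from the departure copy of $u$ to the arrival copy of $v$. Its degrees are at most $d$, and the network simulates one of its rounds in $O(1)$ rounds.

\paragraph{the algorithm}

Start from any assignment, with all prices zero. Run $h$ phases, for $q=\frac d2,\frac d4,\dots,1$. In phase $q$, split each node of the move graph into $q$ virtual nodes with at most $d/q$ edges each, and start a new $(d/q,\Lambda d/q,\Lambda)$-scheduler on them. The phase has $1/\delta\leq d^{2}$ steps, each as follows.

\begin{enumerate}
\item Each server computes $z(u)=\operatorname{sign}(\lambda(u)-p(u))\in\{-1,0,1\}$ and adds $q\delta z(u)$ to its price.
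\item The edge $(i,u,v)$ is requested if $i$ is at $u$, $z(u)>z(v)$, and the new prices satisfy $p(u)-p(v)\geq\frac14$.
\item Each customer with at least one granted edge moves along one of them.
\end{enumerate}

After the last phase perform item 1 once more, with $q=1$, and move nobody.\smallskip

\textbf{Lemma 3} \textit{The final assignment is nearly competitive at the final prices.}\smallskip

\textbf{Proof} \textit{Property} $i)$. Let $y(u)=\lambda(u)-p(u)$. During phase $q$ it is a multiple of $q\delta$, because $q\delta$ divides $1$ and all earlier price increments. In one step a server loses at most $q$ customers and gains at most $q$.

If $y(u)>0$, then $y(u)\geq q\delta$ and nobody arrives at $u$, so the new value lies in $[-q,\,y(u)-q\delta]$. The case $y(u)<0$ is symmetric. If $y(u)=0$ the new value lies in $[-q,q]$. In all cases
\begin{equation*}
|y_{\text{new}}(u)|\leq\max\{q,\ |y(u)|-q\delta\}.
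\end{equation*}
So the $1/\delta$ steps of phase $q$ turn the bound $|y(u)|\leq 2q$ into $|y(u)|\leq q$. Initially $|y(u)|\leq d$, hence $|y(u)|\leq1$ after the last phase. The extra price update gives $|y(u)|\leq1-\delta$.\smallskip

\noindent\textit{Property} $ii)$. For a customer $i$ at $u$ and an option $v$, call $p(u)-p(v)$ her \textit{gap} to $v$. We show by induction on her successive stays that all her gaps are at most $\frac14$ when a stay begins, and at most $\frac38$ throughout it. The initial gaps are zero.

Fix a stay at $u$ and an option $v$. The gap increases only at steps with $z(u)>z(v)$, and then by at most $2q\delta$. If such a step leaves the gap above $\frac14$, the edge $(i,u,v)$ is requested. A grant ends the stay, so during the stay this edge is requested at most $\Lambda d/q$ times in phase $q$. Counting from the last time it was at most $\frac14$, and using (\ref{delta}), the gap is at most
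\begin{equation*}
\frac14+\sum_{q}2q\delta\cdot\frac{\Lambda d}{q}=\frac14+2h\Lambda d\delta\leq\frac38 .
\end{equation*}
When $i$ moves, the price she faces drops by at least $\frac14$. So her next stay begins with all gaps at most $\frac18$, and the induction is complete. The extra price update adds at most $2\delta\leq\frac18$ to any gap. $\blacksquare$\smallskip

The algorithm takes $O(h\Lambda/\delta)=O(h^{2}\Lambda^{2}d)$ rounds. With Lemma 2 this proves our first main result.\smallskip

\textbf{Theorem 1} \textit{A stable assignment can be found deterministically in $d\cdot2^{O(\sqrt{\log d\log\log d})}$ rounds, where $d=\Theta(CS)$. In particular a stable orientation can be found in $\Delta\cdot2^{O(\sqrt{\log\Delta\log\log\Delta})}=\Delta^{1+o(1)}$ rounds.}

\section{the lower bound: adding delays}

\textbf{Theorem 2} \textit{Suppose a deterministic LOCAL algorithm finds a stable orientation in every finite graph of maximum degree at most $\Delta$, in a number of rounds that depends only on $\Delta$. Then this number is $\Omega(\Delta\log\Delta)$, even if the nodes know $\Delta$ and the size of the graph.}\smallskip

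The 0--1--many relaxation of \cite{BKRSU} forbids only the use of a server of load at least two by a customer who has an empty option. It is solved there in $O(C)$ rounds. So with all degrees at most $\Delta$, Theorem 2 separates it from stable assignment.

\subsection{a covering problem}

Let $K$ be the infinite $D$-regular tree. Its two sides are called white and black, and its edges are properly coloured with $1,\dots,D$. An input declares each node \textit{active} or not. The \textit{$t$-view} of a node consists of its side and the input within distance $t$, where nodes are addressed by the colours of the path leading to them. A \textit{rule of radius $t$} gives each node an output that is a function of its $t$-view.\smallskip

\textbf{Lemma 4} \textit{Suppose two rules achieve the following on every input.}

\noindent $i)$ \textit{A rule of radius $g\geq1$ selects a set $Z$ of nodes that meets every edge with two active ends.}

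\noindent $ii)$ \textit{A rule of some finite radius makes each node of $Z$ choose an active neighbour, so that no node is chosen more than $c$ times.}

\noindent\textit{Then $g\geq D/(2c)$.}\smallskip

\textbf{Proof} A \textit{$(t,\sigma)$-solution} is a rule of radius $t$ that gives each node $v$ a set $M(v)$ of \textit{chosen} neighbours and a set $P(v)$ of \textit{claimed} neighbours, so that on every input:

\begin{itemize}
\item[(a)] chosen nodes are active, and each is chosen at most $c$ times;
\item[(b)] no two neighbours claim each other;
\item[(c)] an active node that chooses nobody claims all but at most $\sigma$ of its active neighbours.
\end{itemize}

\textbf{step 1: shortening the view.} Let $M$ be a rule of radius $t\geq2$ satisfying (a). The $t$-view of $v$ consists of its $(t-1)$-view and, for each neighbour $u$, an \textit{extension toward $u$}: the input at distance exactly $t$ from $v$ in the direction of $u$. These extensions can be picked independently.

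The \textit{joint view} of an edge $uv$ is the union of the $(t-1)$-views of its ends. It is also the $(t-1)$-view of $v$ together with its extension toward $u$. Say that $v$ \textit{may choose} $u$ if it does so on some input with this joint view. Define two functions of the $(t-1)$-view of $v$:
\begin{align*}
M'(v)&=\{u:\ v\text{ may choose }u\text{ for every extension toward }u\},\\
I(v)&=\{u:\ u\text{ may choose }v\text{ for some extension toward }u\}.
\end{align*}

The inputs witnessing $u\in I(v)$, for different $u$, extend the $(t-1)$-view of $v$ in disjoint branches. They can be combined, so $|I(v)|\leq c$. Since $v\in M'(u)$ implies $u\in I(v)$, and the activity of neighbours is part of the $(t-1)$-view, $M'$ satisfies (a). If $M'(v)$ is empty, then toward each $u$ some extension prevents $v$ from choosing $u$, and together they make $M(v)$ empty.\smallskip

\textbf{step 2: there is a $(g,0)$-solution.} Start from the rule in $ii)$. As long as $t>g$, membership in $Z$ is determined by the $(t-1)$-view. By step 1, if $M$ is always non empty on $Z$ then so is $M'$. We can therefore reduce the radius to $g$. Let the active nodes outside $Z$ claim all their neighbours, and let the other nodes claim none. Then (b) follows from $i)$, and (c) holds with $\sigma=0$.\smallskip

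\textbf{step 3: for $t\geq2$, a $(t,\sigma)$-solution gives a $(t-1,\sigma+c)$-solution.} Define \textit{may claim} like may choose. Given the joint view of an edge, the $t$-views of its two ends are completed in disjoint parts of the tree. So by (b) at most one end may claim the other.

Let $Q(v)$ be the set of neighbours $u$ such that, for every extension toward $u$, $v$ may choose $u$ or may claim $u$. Put $P'(v)=Q(v)\setminus I(v)$. We check (b) and (c) for $M',P'$.

Suppose $u\in P'(v)$ and $v\in P'(u)$. As $v\notin I(u)$, it is false that $v$ may choose $u$. As $u\in Q(v)$, it follows that $v$ may claim $u$. Symmetrically $u$ may claim $v$, a contradiction.

Now let $v$ be active with $M'(v)$ empty. Toward each $u\in Q(v)$ pick an extension that prevents choosing $u$. Toward each $u\notin Q(v)$ pick one that prevents both choosing and claiming $u$. In the resulting view $M(v)$ is empty and $P(v)\subseteq Q(v)$. So $Q(v)$ misses at most $\sigma$ active neighbours, and $P'(v)$ misses at most $\sigma+c$.\smallskip

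\textbf{step 4: radius one.} We now have a $(1,(g-1)c)$-solution. A side \textit{uses} a colour if in some view a node of that side chooses its neighbour along that colour. By (a) each side uses at most $c$ colours, since such views can be arranged around a single active node of the other side.

A side \textit{holds} a colour if in some view an active node of that side claims an active neighbour along it. By (b) no colour is held by both sides. So for one side at least $D/2-c$ colours are neither used nor held. Take an active node of that side whose active neighbours lie exactly along these colours. It chooses nobody and claims no active neighbour. Hence $(g-1)c\geq D/2-c$. $\blacksquare$

\subsection{the tree}

Fix $D\geq32$ and $L=\lfloor D/32\rfloor$. For $0\leq i\leq L$ put
\begin{equation*}
a_{i}=D+3i,\qquad b_{i}=D+6L+1-3i,\qquad A_{i}=b_{i}-a_{i}=6(L-i)+1 .
\end{equation*}

We define finite multigraphs $H_{i}$, each with a node called its \textit{outlet}. The graph $H_{0}$ is a single node, of level $0$. For $i\geq1$, the graph $H_{i}$ has a white and a black node of level $i$, joined by $D$ parallel edges coloured $1,\dots,D$. Each of these two nodes is joined to the outlets of its own $A_{i-1}$ copies of $H_{i-1}$. The white node is the outlet of $H_{i}$. Finally $H$ is $H_{L}$ with one dummy node joined to its outlet.

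Let $\mathcal{T}$ be the universal cover of $H$, an infinite tree, and $\Gamma$ its group of deck transformations. The uncoloured edges of $\mathcal{T}$ are called \textit{links}. The \textit{lower end} of a link is the end of smaller level (the dummy counts as level $L+1$), and this level is the level of the link. The coloured edges at each level form disjoint copies of $K$.

Each node has an \textit{offset}, and its load is now its offset plus its indegree. At level $i\geq1$ the offset is $a_{i-1}-D$ for white nodes and $a_{i-1}$ for black nodes. Dummies have offset $0$. The nodes of level $0$ are leaves, and each holds an input \textit{bit}: its offset is $b_{0}$ if the bit is $1$, and $0$ otherwise. All degrees and offsets are at most $2D$.\smallskip

\textbf{Lemma 5} \textit{Suppose $\Delta\geq12D+10$ and an algorithm as in Theorem 2 takes $T-1$ rounds. Then there is a $\Gamma$-equivariant map from the bits to stable orientations of $\mathcal{T}$ with these offsets, such that the directions of the edges at a node depend only on the bits within distance $T$ of it.}\smallskip

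The proof is in subsection 7.2. We fix such a map.

\subsection{control with delay}

The distance from a node to a link is its distance to the nearer end. With each link $e$ we associate a finite game. List the bits within distance $T$ of $e$ by increasing distance. The \textit{lower player} owns those on the side of the lower end of $e$, and the \textit{upper player} owns the rest. The bits are announced by their owners in the order of the list. A play determines the load of the lower end of $e$, which we call the \textit{outcome}.

The group $\Gamma$ acts freely on links. We choose all lists and strategies for one link in each orbit, and transport them by $\Gamma$.\smallskip

\textbf{Definition 4} \textit{A link of level $i$ is controlled with delay $r$ iff the lower player has a strategy for the bits at distance less than $r$, after which she can always still force an outcome at least $b_{i}$, and can also still force an outcome at most $a_{i}$.}\smallskip

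Links of level $0$ are controlled with delay $0$: the lower player simply sets the bit at the lower end.

Finite games of perfect information are determined. So if a link of level $i$ is not controlled with delay $r$, the upper player can play the bits at distance less than $r$ so as to reach a position where he can force an outcome $<b_{i}$, or one where he can force an outcome $>a_{i}$. He then has a strategy for the whole game together with a \textit{promise}, either ``$<b_{i}$'' or ``$>a_{i}$''. The promise depends only on the bits at distance less than $r$, and he always keeps it.\smallskip

\textbf{Lemma 6} \textit{Let $1\leq i\leq L$, and suppose all links of level $i-1$ are controlled with delay $r$. Let $g$ be an integer with $1\leq g<\frac{D}{2(A_{i-1}+1)}$. Then all links of level $i$ are controlled with delay $r+g$.}\smallskip

\textbf{Proof} Write $a=a_{i-1}$, $b=b_{i-1}$ and $A=b-a$. Suppose some link of level $i$ is not controlled with delay $r+g$, and let $K$ be the coloured tree containing its lower end. Each node of $K$ has $A$ links of level $i-1$, its \textit{supply links}. Each white node also has one link of level $i$, its \textit{exit link}. The exit links of $K$ lie in one orbit, so the upper player has a strategy with a promise at each of them. We shall contradict Lemma 4.\smallskip

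\textbf{step 1: from activity to bits.} Take any set of active nodes in $K$. Active white nodes and inactive black nodes get the goal \textit{high}. The other nodes get the goal \textit{low}.

Seen from $K$, every bit lies behind exactly one supply or exit link. Call its distance to that link its \textit{depth}. Bits of depth above $T$ belong to none of the games at these links, and we set them to $0$. Behind an exit link, the other bits are set by the upper player's strategy. Behind a supply link of $v$, they are set by the lower player. She keeps control at depths less than $r$, and then forces an outcome at least $b$ if the goal of $v$ is high, and at most $a$ if it is low.

Each strategy reads the actual bits on the other side of its link as the opponent's moves. This is not circular. A bit of depth $\rho'$ behind a link at $v'$ is at distance
\begin{equation}
\rho'+1+\operatorname{dist}(v,v') \label{dist}
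\end{equation}
from any other link at a node $v$ of $K$. So a bit depends only on earlier bits behind its own link and on bits of smaller depth elsewhere. The bits are thus defined by induction, and they form in every game a play that follows the prescribed strategy.

The same induction shows that \textit{a bit at distance at most $\rho$ from a link at $v$ depends only on the activity of the nodes within distance $\rho-r$ of $v$}, and on no activity if $\rho<r$. Indeed the goal of $v$ is first consulted at depth $r$. And by (\ref{dist}), a bit behind another link depends only on the activity within distance $\rho'-r+\operatorname{dist}(v,v')<\rho-r$ of $v$.

The promise at a white node is determined by the bits at distance at most $r+g-1$ from its exit link, hence by the activity within distance $g-1$. The automorphisms of $K$ that preserve sides and colours are restrictions of elements of $\Gamma$, and the construction commutes with them. So the promises are given by a rule of radius $g-1$, and the orientation of $K$ by a rule of finite radius.\smallskip

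\textbf{step 2: the loads.} Call an edge of $K$ \textit{sent} if it points to its black end. Let $x(v)$ be the number of sent edges at $v$, and $y(v)\leq A$ the number of supply links pointing to $v$. For a white node $w$ and a black node $u$,
\begin{equation}
\lambda(w)=a+y(w)-x(w)+\varepsilon(w),\qquad\lambda(u)=a+y(u)+x(u), \label{loads}
\end{equation}
where $\varepsilon(w)\in\{0,1\}$ counts the exit link. Stability of the supply links gives
\begin{equation}
\begin{aligned}
&\text{goal high and }\lambda(v)\leq b-2\ \Longrightarrow\ y(v)=A,\\
&\text{goal low and }\lambda(v)\geq a+2\ \Longrightarrow\ y(v)=0.
\end{aligned} \label{supply}
\end{equation}
From (\ref{loads}) and (\ref{supply}) we get
\begin{equation}
\lambda(w)\leq a+1\text{ for inactive white }w,\qquad\lambda(u)\geq b-1\text{ for inactive black }u. \label{inactive}
\end{equation}

If $wu$ is sent, stability and (\ref{loads}) give $a+x(u)\leq\lambda(u)\leq\lambda(w)+1\leq b+2-x(w)$. So $x(u)+x(w)\leq A+2$, and every node has at most $A+1$ sent edges.\smallskip

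\textbf{step 3: the cover.} Let $Z$ consist of the active white nodes with the promise ``$<b_{i}$'', and of the active black nodes adjacent to an active white node with the promise ``$>a_{i}$''. This is a rule of radius $g$, and $Z$ meets every edge with two active ends. We claim that each node of $Z$ has a sent edge to an active neighbour.

A white node $w\in Z$ has load less than $b_{i}=b-3$. By (\ref{supply}) $y(w)=A$, so by (\ref{loads}) $w$ has a sent edge. The other end has load at most $\lambda(w)+1<b-1$, and is active by (\ref{inactive}).

A black node $u\in Z$ has an active neighbour $w$ of load more than $a_{i}=a+3$. If $wu$ is sent we are done. Otherwise it points to $w$, so $\lambda(u)\geq a+3$. Then $y(u)=0$ by (\ref{supply}), and $u$ has a sent edge by (\ref{loads}). The other end has load at least $a+2$, and is active by (\ref{inactive}).

Let each node of $Z$ choose the neighbour along the least colour that qualifies. No node is chosen more than $A+1$ times. Lemma 4 gives $g\geq\frac{D}{2(A+1)}$, a contradiction. $\blacksquare$\smallskip

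\textbf{Proof of Theorem 2} For large $\Delta$ take $D=\lfloor(\Delta-10)/12\rfloor$. At level $i$ put $j=L-i+1$, so that $A_{i-1}+1=6j+2\leq8j$. Lemma 6 applies with $g=\lfloor D/(32j)\rfloor\geq1$. By induction the links of level $L$ are controlled with delay
\begin{equation*}
r=\sum_{j=1}^{L}\Big\lfloor\frac{D}{32j}\Big\rfloor\geq\frac{D}{64}\ln L=\Omega(\Delta\log\Delta).
\end{equation*}
If $r>T$, the bits at distance less than $r$ already fix the outcome, which cannot be both at least $b_{L}$ and at most $a_{L}<b_{L}$. Hence $T\geq r$. $\blacksquare$

\section{concluding comments}

\paragraph{main results}

For deterministic algorithms that know $\Delta$ and run in time independent of the size of the graph, stable orientation has complexity $\Delta^{1+o(1)}$ (Theorem 1) but not $O(\Delta)$ (Theorem 2). It is strictly harder than bipartite maximal matching, though by less than any power of $\Delta$.

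\paragraph{two open questions}

1) Is $\Theta(\Delta\log\Delta)$ the exact answer? Our bounds differ by a subpolynomial factor. A scheduler with polylogarithmic $\Lambda$ would reduce this factor to a power of $\log\Delta$, with no change to section 4.

2) Can stable assignments be found in $S^{1+o(1)}$ rounds however many options the customers have? Theorem 1 gives this when $C=S^{o(1)}$. The factor $C$ appears because the scheduler treats the possible moves of one customer as unrelated edges.

\section{appendix}

\subsection{proof of the Corollary}

Let $d=\Theta(L\Delta)$ be a power of two, at least $L\Delta$ and large enough that $\Lambda<d$. Put $N=\Lambda\Delta$. Represent each edge of the game by an edge from a departure copy of its upper end to an arrival copy of its lower end. Run a $(\Delta,N,\Lambda)$-scheduler for $LN+1\leq d^{2}$ steps, requesting all legal moves and playing the granted ones. No edge is requested more than $N$ times.

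Suppose a legal move remains, and play it as one extra step. Form a descending path as follows. Take all the edges travelled by the token that made this move. Then continue from each node along the last edge on which it ever sent a token, as long as there is one. The path has at most $L$ edges.

Consider the start of any of the first $LN+1$ steps. The node holding our token is occupied, and its path edge is still to be used. If the lower end of this edge is occupied too, it must send a token before it can receive one. So its own path edge exists and is still to be used: either our token will take it, or it is the last edge on which that node sends. Going down in this way we reach an unused path edge from an occupied node to an empty one, and this edge is requested.

So some edge of the path is requested more than $N$ times, a contradiction. The algorithm takes $O(L\Delta\Lambda^{2})$ rounds. $\blacksquare$

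\subsection{proof of Lemma 5}

\textbf{step 1: offsets.} Let $M=12D+10$. Give each node $v$ of $\mathcal{T}$ its own clique on $M$ numbered nodes. Join $v$ to as many of them as its offset, taking the first ones. This is a simple graph of maximum degree at most $M$, in which $v$ has degree at most $4D$. Its set of nodes does not depend on the bits.

In a stable orientation, consider a clique node of load $k$. It points to $n'\geq M-1-k$ nodes of its clique, each of load at most $k+1$. Counting the edges among them gives $n'(n'-1)/2\leq n'(k+1)$. So $n'\leq2k+3$, whence $M\leq3k+4$ and $k\geq4D+2$. Therefore all edges between $v$ and its clique point to $v$. The orientation restricts to a stable orientation of $\mathcal{T}$ with the prescribed offsets.\smallskip

\textbf{step 2: identifiers.} On graphs with $n$ nodes and identifiers $1,\dots,n$, the output of a node is a function of its ball of radius $T$ with its identifiers. Let $\nu$ bound the size of a ball of radius $T+1$ in graphs of maximum degree $\Delta$. There are finitely many rooted balls of radius $T$ with linearly ordered nodes.

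Colour each $\nu$-element set of identifiers by the list of outputs obtained when its smallest members are placed, in order, on each such ball. The number of colours does not depend on $n$. By Ramsey's theorem, for large $n$ there are $2\nu$ identifiers all of whose $\nu$-element subsets have the same colour. On the $\nu$ smallest of these, the output depends only on the ordered ball.

This defines outputs on every graph of maximum degree at most $\Delta$ with linearly ordered nodes, finite or not. They are consistent and stable on every edge. Indeed the ball of radius $T+1$ around one end can be labelled in order with these identifiers and completed with isolated nodes to a graph on $n$ nodes, where the algorithm is correct.\smallskip

\textbf{step 3: symmetry.} The group $\Gamma$ is the fundamental group of a finite graph. It is therefore free, and has a linear order invariant under left multiplication. It acts freely on the nodes of the graph of step 1. Pick a representative in each orbit, and order the nodes first by orbit and then by the group element that carries the representative to them. This order is $\Gamma$-invariant and independent of the bits. Applying step 2 to it gives the required map. $\blacksquare$

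\end{document}
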